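\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\brF}{\bar F}
\newcommand{\eps}{\varepsilon}

\title[Global observables for RW: short proofs]
{Global observables for random walks: \\ short proofs of the laws of large numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60F15, 60G50; Secondary 37A40, 60G42}
\keywords{Random walks, global observables, law of large numbers,
reverse martingales, Davie's estimate.}

\begin{document}

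\begin{abstract}
Let $S_n$ be a random walk on $\Z^d$ and let $F$ be a bounded function with an
infinite-volume average. Dolgopyat, Lenci and N\'andori proved a weak law of large
numbers for $T_N=\sum_{n=1}^N F(S_n)$, gave conditions for the strong law, and
bounded the speed of convergence. We derive these results from one elementary
inequality, which says that translating a bounded function changes its Birkhoff
sum very little. No local limit theorem, Edgeworth expansion or correlation
estimate is needed. The bound on the speed requires only two moments, and
aperiodicity is never used. We also give a short counterexample to the strong law
and correct the range of exponents in one of the original statements.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation.}
When the invariant measure is infinite, Birkhoff's theorem says nothing about
bounded observables that are spread over the whole phase space. Those which have
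an infinite-volume average are called global. Their mixing properties were studied
in \cite{L10, DN} and their Birkhoff averages in \cite{LM18}. For random walks the
basic reference is the paper of Dolgopyat, Lenci and N\'andori \cite{DLN}. Its
central results are a weak law of large numbers for all global observables, and an
almost sure rate of convergence for observables whose averages over boxes converge
at a polynomial speed.

Both results are proved in \cite{DLN} by estimating the correlations
$\E(F(S_{n_1})F(S_{n_2}))$. The weak law uses the local limit theorem and a mixing
theorem from \cite{DN}. The rate uses Edgeworth expansions, repeated summation by
parts and a separate analysis of several ranges of $(n_1,n_2)$, first for $d=1$
and then for $d\ge2$. We are not aware of other proofs of these two theorems.

Here we avoid transition probabilities and correlations altogether. Reading the
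walk forwards and then backwards in time shows that, for \emph{every} bounded
function $G$,
\begin{equation}\label{Idea}
\sum_{n=1}^N \big(G(S_n+z)-G(S_n)\big)\quad\text{is at most of order}\quad
|z|\sqrt N\,\|G\|_\infty .
\end{equation}
So $F$ may be replaced by its average over a large cube, and this average is
exactly what the hypotheses on $F$ control.

For Brownian motion, \eqref{Idea} is an estimate of Davie
\cite[Proposition 2.1]{D07}. Shaposhnikov \cite{Sh} proved it by time reversal,
using a formula of F\"ollmer, Protter and Shiryaev \cite{FPS}; decompositions into
forward and backward martingales go back to Lyons and Zheng \cite{LZ}. Our
Lemma~\ref{LmFB} is a discrete counterpart of Shaposhnikov's argument, in which
the reversed Brownian motion is replaced by the reverse martingale from Doob's
proof of the strong law. None of these results is used below.

\subsection{Results.}
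Let $S_n=X_1+\dots+X_n$, where the $X_i$ are iid and $\Z^d$ valued. We always
assume that the support of $X_1$ generates the group $\Z^d$. The walk
\emph{has index} $\alpha\in(0,2]$ if
$$ n^{-1/\alpha}(S_n-c_n)\Rightarrow Y $$
for some $c_n\in\R^d$ and some $\alpha$-stable vector $Y$ which is not carried by
an affine hyperplane. It is \emph{centered} if one can take $c_n=0$. This is the
case if $\alpha<1$, and also if $\alpha>1$ and $\E(X_1)=0$.

We use the function spaces of \cite{DLN}. All functions are bounded, $|x|$ is the
maximum norm, a box is a product of $d$ compact intervals of positive length, and
$\brF_V$ is the mean of $F$ over $V\cap\Z^d$. Each of the first three conditions
below is required for some number $\brF$.
\begin{itemize}
\item $F\in\bG_0$ if $\brF_{LV}\to\brF$ as $L\to\infty$, for every box $V$.
\item $F\in\bG_\gamma$ if $\brF_V\to\brF$ as $L\to\infty$, uniformly over the cubes
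$V$ of side $L$ whose center is within distance $L^\gamma$ of the origin.
\item $F\in\bG_\gamma^\beta$ if for every box $V$ we have
$\brF_{z+LV}-\brF=O(L^{d(\beta-1)})$, uniformly over $z\in\Z^d$ with $|z|<L^\gamma$.
\item For $d=1$, $F\in\bG_+$ if $\brF_{[0,L]}$ has a limit $\brF_+$, and
$F\in\bG_\pm$ if in addition $\brF_{[-L,0]}$ has a limit $\brF_-$.
\end{itemize}
Write $T_N(G)=\sum_{n=1}^N G(S_n)$ and $T_N=T_N(F)$.

\begin{theorem}\label{ThWeak}
If the walk has index $\alpha$ and is centered, then $\E|T_N/N-\brF|\to0$ for
every $F\in\bG_0$.
\end{theorem}

\begin{theorem}\label{ThArc}
Let $d=1$, $\E(X_1)=0$, $\E(X_1^2)<\infty$ and $F\in\bG_\pm$. Then
$T_N/N\Rightarrow\brF_-+(\brF_+-\brF_-)Z$, where $Z$ has the arcsine distribution
on $[0,1]$.
\end{theorem}

\begin{theorem}\label{ThStrong}
Let the walk have index $\alpha$, and assume one of the following:

(i) $\alpha\le1$ or $\E(X_1)=0$, and $\gamma>1$;

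(ii) $\alpha>1$, $\E(X_1)\ne0$ and $\gamma>\alpha$;

(iii) $\alpha>1$, $\E(X_1)\ne0$, $d=1$ and $\gamma>1$.

\noindent Then $T_N/N\to\brF$ almost surely for every $F\in\bG_\gamma$.
\end{theorem}

\begin{theorem}\label{ThRate}
Let $\E(X_1)=0$, $\E|X_1|^2<\infty$, $\beta\in[0,1)$ and $\gamma>0$. Set
$$\rho_d(\beta)=\max\Big\{\frac12,\;1-\frac{d(1-\beta)}2\Big\},\qquad
\rho=\max\Big\{\rho_d(\beta),\;\frac12+\frac1{2\gamma}\Big\}.$$
If $F\in\bG_\gamma^\beta$ and $\brF=0$, then almost surely
$T_N=o(N^{\rho+\eps})$ for every $\eps>0$.
\end{theorem}

\begin{theorem}\label{ThDrift}
Let $d=1$, $\E|X_1|<\infty$ and $v=\E(X_1)>0$. Then $T_N/N\to\brF_+$ almost surely
for every $F\in\bG_+$.
\end{theorem}

\begin{theorem}\label{ThCounter}
If the walk has index $\alpha$ and is centered, then there is a function
$F\in\bG_0$ with values in $\{0,1\}$ such that, almost surely,
$\liminf T_N/N=0$ and $\limsup T_N/N\ge1/4$.
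\end{theorem}

\begin{remark}
Theorems \ref{ThWeak}, \ref{ThArc}, \ref{ThRate}, \ref{ThDrift} and
\ref{ThCounter} contain Theorems 1.1, 1.2, 1.4, 1.8 and 1.9 of \cite{DLN},
respectively. Only Theorem \ref{ThRate} needs a comment. In \cite{DLN} all moments
of $X_1$ are finite and the conclusion is $T_N=o(N^{\rho_d(\beta)+\eps})$, with
$\gamma=2/\beta$ if $d=1$ and $\gamma=1/\eps$ if $d\ge2$. In the first case
$\frac12+\frac\beta4\le\rho_1(\beta)$, so $\rho=\rho_1(\beta)$ (for $\beta=0$, let
$\gamma\to\infty$). In the second case $\rho\le\rho_d(\beta)+\eps/2$.

Strong laws of the type of Theorem \ref{ThDrift} go back to Stam \cite{St},
Meilijson \cite{M73}, and Bingham and Goldie \cite{BG82}. We include it because it
follows in a few lines from the same inequality.
\end{remark}

\begin{remark}\label{RmRange}
Theorem 1.3 of \cite{DLN} asserts the strong law in $\bG_\gamma$ for $\gamma>1$
when $\alpha>1$ and $\E(X_1)\neq0$, and for $\gamma>1/\alpha$ otherwise.
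Theorem~\ref{ThStrong} contains this assertion when $\alpha\le1$, and also when
$d=1$ and there is a drift. In the other cases our range is smaller, because the
printed range is too large. We show in \S\ref{SSRange} that the strong law fails if
$\alpha>1$, $\E(X_1)=0$, $\gamma\le1$, and also if $d\ge2$, $\E(X_1)\ne0$,
$1<\gamma<\alpha$. The only case we leave undecided is $d\ge2$, $\E(X_1)\neq0$,
$\gamma=\alpha$.
\end{remark}

\section{Translations of the observable.}\label{ScShift}
This section contains the estimate on which the rest of the paper is based.

\subsection{Preliminaries}
Besides Doob's $L^2$ maximal inequality and the Hewitt--Savage zero-one law
\cite{Ka}, we use two classical facts about a walk of index $\alpha$.

(A) The vector $Y$ has a continuous density and unbounded support \cite{Sa}. In
particular, its support contains a cube.

(B) We have $\E|X_1|^q<\infty$ for $q<\alpha$ \cite[\S XVII.5]{Fel}. Hence, by the
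Marcinkiewicz--Zygmund strong law \cite{Ka}, for every $\kappa>1/\alpha$ we have
almost surely $S_n=o(n^\kappa)$ if $\alpha\le1$, and
$S_n-n\E(X_1)=o(n^\kappa)$ if $\alpha>1$.

A walk with mean zero and finite variance has index $2$, by the central limit
theorem. For a centered walk the sequence $n^{-1/\alpha}S_n$ is tight, so
\begin{equation}\label{Tight}
\lim_{K\to\infty}\ \sup_{n\le N<\infty}\Prob\big(|S_n|>KN^{1/\alpha}\big)=0 .
\end{equation}

We measure Birkhoff sums by the seminorm
$$[G]_N=\E\max_{n\le N}|T_n(G)| .$$
It yields almost sure bounds in the usual way. If $H_N$ are functions with
$[H_N]_N=O(N^\theta)$ and $\delta>0$, then almost surely
\begin{equation}\label{AS}
\max_{n\le N}|T_n(H_N)|=o(N^{\theta+\delta})\qquad\text{along } N=2^k .
\end{equation}
Indeed, the sum over $k$ of $N^{-\theta-\delta}\max_{n\le N}|T_n(H_N)|$ has finite
expectation.

Let $\tau_zG(x)=G(x+z)$. Constants $C$ may change from line to line, and never
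depend on $N$.

\begin{proposition}\label{PrShift}
There is a constant $C$, depending only on the law of $X_1$, such that the
following holds for all $N\geq1$, all $z\in\Z^d$ and all $G$ with
$\|G\|_\infty\le1$.

(a) For any walk, $[G-\tau_zG]_N\le C|z|\sqrt N$.

(b) For a walk of index $\alpha$, $[G-\tau_zG]_N\le C|z|^{\alpha/2}\sqrt N$.
\end{proposition}

Part (a) suffices for Theorems \ref{ThRate} and \ref{ThDrift}, and whenever
$\alpha=2$. Both parts come from the next lemma, which holds for arbitrary iid
steps in $\Z^d$.

\begin{lemma}\label{LmFB}
Let $m\ge1$, $\Lambda\subset\Z^d$ and $p=\Prob(S_m\in\Lambda)>0$. Let
$\|G\|_\infty\le1$ and put $QG(x)=\E\big(G(x+S_m)\,|\,S_m\in\Lambda\big)$. Then
$$[G-QG]_N\le 11\sqrt{mN}/p .$$
\end{lemma}

\subsection{Proof of Lemma \ref{LmFB}}
First let $m=1$. Put $\xi_n=1_\Lambda(X_n)$ and $\nu_n=(\xi_1+\dots+\xi_n)/n$, and
write
$$
p\big(QG(S_{n-1})-G(S_n)\big)=
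\underbrace{p\,QG(S_{n-1})-\xi_nG(S_n)}_{\mathrm{I}_n}
+\underbrace{(\xi_n-\nu_n)G(S_n)}_{\mathrm{II}_n}
+\underbrace{(\nu_n-p)G(S_n)}_{\mathrm{III}_n}.
$$

Since $\E(\xi_nG(S_n)\,|\,X_1,\dots,X_{n-1})=p\,QG(S_{n-1})$, the $\mathrm I_n$ are
martingale differences, of variance at most $1$. Doob's inequality gives
$\E\max_{n\le N}|\sum_{k\le n}\mathrm I_k|\le2\sqrt N$.

The $\sigma$-algebras $\cG_n=\sigma(S_n,\nu_n,X_{n+1},X_{n+2},\dots)$ decrease
with $n$. Their generators do not change when $X_1,\dots,X_n$ are permuted, so
$\E(\xi_i\,|\,\cG_n)$ is the same for all $i\le n$, and therefore equals $\nu_n$.
Thus $\E(\mathrm{II}_n\,|\,\cG_n)=0$. Moreover $\mathrm{II}_1=0$, and for $n\ge2$
the variable $\mathrm{II}_n$ is $\cG_{n-1}$-measurable and bounded by $1$. So
$\mathrm{II}_N,\mathrm{II}_{N-1},\dots$ are martingale differences in this order,
and Doob's inequality gives
$$\E\max_{n\le N}\Big|\sum_{k\le n}\mathrm{II}_k\Big|\le
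2\,\E\max_{n\le N}\Big|\sum_{k=n}^N\mathrm{II}_k\Big|\le4\sqrt N .$$

Finally, $\sum_{n\le N}\E|\mathrm{III}_n|\le\sum_{n\le N}\frac1{2\sqrt n}\le\sqrt N$.
Replacing $QG(S_{n-1})$ by $QG(S_n)$ changes each partial sum by at most $2$. Hence
$[G-QG]_N\le7\sqrt N/p+2\le9\sqrt N/p$.

Now let $m$ be arbitrary. The times $n\le\min(m,N)$ contribute at most
$2\sqrt{mN}$. Split the remaining times into the $m$ progressions
$j+m,\,j+2m,\dots$, where $1\le j\le m$. Given $S_j=x$, the sequence
$(S_{j+km}-x)_{k\geq 1}$ is a random walk whose steps have the law of $S_m$. By the
case $m=1$, applied to this walk and to $\tau_xG$, each progression contributes at
most $9\sqrt{N/m}/p$. \qed

\subsection{Proof of Proposition \ref{PrShift}}
Fix $N$ and let
$$\Delta(z)=\sup_{\|G\|_\infty\le1}[G-\tau_zG]_N,\qquad
\psi(r)=\max_{|z|\le r}\Delta(z).$$
Then $[\tau_wG-\tau_zG]_N\le\Delta(z-w)$ whenever $\|G\|_\infty\le1$, so $\Delta$
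is even and subadditive. Apply Lemma \ref{LmFB} with $\Lambda=\{w:|w-z|\le r\}$.
Since $QG$ is a convex combination of the $\tau_wG$ with $w\in\Lambda$, we have
$[QG-\tau_zG]_N\le\psi(r)$. Therefore
\begin{equation}\label{Step}
\Delta(z)\le\psi(r)+\frac{11\sqrt{mN}}{\Prob(|S_m-z|\le r)} .
\end{equation}

(a) Taking $r=0$ and $m=1$ gives $\Delta(z)\le11\sqrt N/\Prob(X_1=z)$ for $z$ in
the support of $X_1$. Each coordinate vector is an integer combination of such
points, and (a) follows by subadditivity.

(b) Let $K=4^{2/\alpha}$. By (A), the support of $Y$ contains a cube
$\{y:|y-y_0|\le Kt\}$ with $t>0$. Given $r$, let $m=\lceil(r/t)^\alpha\rceil$ and
let $w$ be a lattice point nearest to $c_m+m^{1/\alpha}y_0$. There are $c>0$ and
$r_0\geq1$ such that
$$\Prob\big(|S_m-(w+z)|\le r\big)\ge c\qquad\text{for all } r\ge r_0
\text{ and } |z|\le Kr .$$
Indeed, any sequence of such pairs $(r,z)$ with $r\to\infty$ has a subsequence along
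which $m^{-1/\alpha}z\to u$ with $|u|\le Kt$, and then the probability tends to
$\Prob(|Y-y_0-u|\le t)>0$.

Since $\Delta(z)\le\Delta(w+z)+\Delta(w)$, two applications of \eqref{Step} give
$$\psi(Kr)\le2\psi(r)+Cr^{\alpha/2}\sqrt N\qquad\text{for } r\ge r_0 .$$
Thus $h(r)=\psi(r)r^{-\alpha/2}N^{-1/2}$ satisfies $h(Kr)\le h(r)/2+C$ for
$r\ge r_0$. By (a), $h$ is bounded on $[1,Kr_0]$, uniformly in $N$. By induction
the same is true on $[1,\infty)$. \qed

\section{The weak law.}
In this section and the next three we subtract a constant and rescale, so that
$\|F\|_\infty\le1$ and $\brF=0$ (in Section \ref{ScDrift}, $\brF_+=0$). For an
integer $L\ge1$ let
$$A_LF(x)=L^{-d}\sum_{z\in\{0,\dots,L-1\}^d}F(x+z).$$
Averaging Proposition \ref{PrShift}(b) over $z$, we get for a walk of index $\alpha$
\begin{equation}\label{Smooth}
[F-A_LF]_N\le CL^{\alpha/2}\sqrt N .
\end{equation}

\subsection{Proof of Theorem \ref{ThWeak}}
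If $F\in\bG_0$, then for every $K$
\begin{equation}\label{Unif}
\lim_{L\to\infty}\ \max_{|x|\le KL}|A_LF(x)|=0 .
\end{equation}
To see this, pass to a subsequence along which the maximizers satisfy $x/L\to y$.
Then $x+[0,L)^d$ and $L(y+[0,1]^d)$ differ by $o(L^d)$ sites, and the mean of $F$
over the second box tends to $0$.

Take $L=\lceil\delta N^{1/\alpha}\rceil$. By \eqref{Smooth},
$$\frac{\E|T_N|}N\le\frac{CL^{\alpha/2}}{\sqrt N}
+\max_{|x|\le KN^{1/\alpha}}|A_LF(x)|
+\max_{n\le N}\Prob\big(|S_n|>KN^{1/\alpha}\big).$$
As $N\to\infty$, the first term tends to $C\delta^{\alpha/2}$ and the second tends
to $0$ by \eqref{Unif}. Now let $\delta\to0$ and $K\to\infty$, and use
\eqref{Tight}. \qed

\subsection{Proof of Theorem \ref{ThArc}}
We argue as in \cite{DLN}. The function $F-\brF_-1_{\{x\le0\}}-\brF_+1_{\{x>0\}}$
lies in $\bG_0$ and has average $0$, so its Birkhoff averages tend to $0$ in
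probability by Theorem \ref{ThWeak}. It remains to recall the theorem of Erd\H os
and Kac \cite{EK}: for a walk with mean zero and finite positive variance,
$N^{-1}\#\{n\le N:S_n>0\}\Rightarrow Z$. \qed

\section{The strong law in $\bG_\gamma$.}
We turn to Theorem \ref{ThStrong}. In case (iii) we have
$\bG_\gamma\subset\bG_\pm$ with $\brF_\pm=\brF$, so the result follows from
Theorem \ref{ThDrift}, after a reflection if $\E(X_1)<0$.

In cases (i) and (ii), fact (B) gives $\kappa<\gamma/\alpha$ such that
$S_n=o(n^\kappa)$ almost surely. Choose $\lambda\in(\kappa/\gamma,1/\alpha)$ and
let $L=\lceil N^\lambda\rceil$. By \eqref{Smooth},
$[F-A_LF]_N=O(N^{(1+\alpha\lambda)/2})$, and this exponent is less than $1$. By
\eqref{AS}, almost surely
$$\max_{n\le N}|T_n(F-A_LF)|=o(N)\qquad\text{along } N=2^k.$$
Also $\max_{n\le N}|S_n|+L=o(L^\gamma)$ almost surely, so
$\max_{n\le N}|A_LF(S_n)|\to0$ by the definition of $\bG_\gamma$. Hence
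$\max_{n\le N}|T_n|=o(N)$ along $N=2^k$, which implies $T_n/n\to0$. \qed

\section{The rate of convergence in $\bG_\gamma^\beta$.}
To prove Theorem \ref{ThRate} we pass from $F$ to its average at scale $\sqrt N$ by
doubling the side of the cube, and apply Proposition \ref{PrShift}(a) at each step.

If $\gamma\le1$, then $\rho\ge1$ and there is nothing to prove. So let $\gamma>1$
and fix $\delta>0$ so small that $(\frac12+\delta)/\gamma<\frac12$. Put
$s=d(1-\beta)$ and $R=N^{1/2+\delta}$, and let $M$ be the power of $2$ in
$(\sqrt N/2,\sqrt N]$. For $L=1,2,4,\dots,M$ define
$$F_L=(A_LF)\,1_{\{|x|\le2R\}} .$$
Always $\|F_L\|_\infty\le1$. Since $A_LF(x)=\brF_{x+(L-1)[0,1]^d}$, the definition
of $\bG_\gamma^\beta$ gives
$$\|F_L\|_\infty\le CL^{-s}\qquad\text{for } L>L_0:=2(2R)^{1/\gamma}.$$
By the choice of $\delta$ we have $M>L_0$ for large $N$.

A cube of side $2L$ is a union of $2^d$ cubes of side $L$. Thus for $|x|\le R$ and
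$L<M$, the number $F_{2L}(x)$ is the mean of $F_L(x+Le)$ over $e\in\{0,1\}^d$.
Telescoping, we see that on $\{|x|\le R\}$ the function $F$ coincides with
$$H_N=F_M+\sum_{L<M}2^{-d}\sum_{e\in\{0,1\}^d}(F_L-\tau_{Le}F_L),$$
where $L$ runs over powers of $2$. Apply Proposition \ref{PrShift}(a), and treat
$L\le L_0$ and $L>L_0$ separately:
\begin{align*}
[H_N]_N&\le N\|F_M\|_\infty+C\sqrt N\sum_{L<M}L\,\|F_L\|_\infty\\
&\le CN^{1-s/2}+C\sqrt N\Big(L_0+\max\{1,M^{1-s}\}\log N\Big)\le CN^{\rho+\delta}.
\end{align*}
By (B), almost surely $\max_{n\le N}|S_n|\le R$ for all large $N$, and then
$T_n=T_n(H_N)$ for $n\le N$. So \eqref{AS} gives
$\max_{n\le N}|T_n|=o(N^{\rho+2\delta})$ along $N=2^k$. Hence
$T_n=o(n^{\rho+2\delta})$ almost surely, and $\delta$ is arbitrarily small. \qed

\section{Walks with drift in dimension 1.}\label{ScDrift}
This section is devoted to Theorem \ref{ThDrift}. Fix $m$ and let
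$L=\lceil mv\rceil$. By Proposition \ref{PrShift}(a) and \eqref{AS},
$T_N-T_N(A_LF)=o(N)$ almost surely.

Define $U$ by $U(0)=0$ and $U(x+1)-U(x)=F(x)$. Then $U$ is $1$-Lipschitz and
$L\,A_LF(x)=U(x+L)-U(x)$, so
$$\Big|L\,T_N(A_LF)-\sum_{n=1}^N\big(U(S_{n+m})-U(S_n)\big)\Big|
\le\sum_{n=1}^N|S_{n+m}-S_n-L| .$$
Since $\brF_+=0$ and $S_n/n\to v>0$, we have $U(S_n)=o(n)$ almost surely. The sum on
the left telescopes and is therefore $o(N)$. The sum on the right is
$N\,\E|S_m-L|+o(N)$, by the ordinary strong law in each residue class modulo $m$.
Hence almost surely
$$\limsup_{N\to\infty}|T_N|/N\le\E|S_m-L|/L .$$
The right side tends to $0$ as $m\to\infty$, because $S_m/m\to v$ in $L^1$. \qed

\section{Failure of the strong law.}
\subsection{Proof of Theorem \ref{ThCounter}}
By \eqref{Tight} there is $D\ge1$ such that $\Prob(|S_n|>DN^{1/\alpha})\le1/4$
whenever $n\le N$. For $y$ in the support of $Y$ let
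$$B(y,N)=\{x\in\Z^d:\ |x-yN^{1/\alpha}|\le2DN^{1/\alpha}\},$$
and let $E(y,N)$ be the event that $S_n\in B(y,N)$ for at least half of the times
$n\in(N,2N]$. By Markov's inequality, with probability at least $1/2$ we have
$|S_n-S_N|\le DN^{1/\alpha}$ for at least half of these times. This event is
independent of $S_N$, so
$$\liminf_{N\to\infty}\Prob(E(y,N))\ge\tfrac12\,\Prob(|Y-y|<1)>0 .$$
Hence the event that $E(y,2^k)$ occurs for infinitely many $k$ has positive
probability. It is invariant under finite permutations of the steps, so by the
Hewitt--Savage law it has probability $1$.

By (A), for each $j\ge1$ there is $y_j$ in the support of $Y$ with
$|y_j|\ge2^{j+1}D$. Choose $k_j$ so that, with probability at least $1-2^{-j}$, one
of the events $E(y_j,2^k)$ with $j\le k\le k_j$ occurs. Put
$$B_j=\bigcup_{k=j}^{k_j}B(y_j,2^k),\qquad B=\bigcup_{j\ge1}B_j,\qquad F=1_B .$$
By the Borel--Cantelli lemma, almost surely $T_{2N}\ge N/2$ for infinitely many $N$.

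A cube $B(y_j,2^k)$ of radius $r$ has at most $(3r)^d$ sites, and its center is at
distance at least $2^jr$ from the origin. If it meets $[-L,L]^d$, then
$r\le2^{1-j}L$. For fixed $j$ the radii form a geometric progression with ratio
$2^{1/\alpha}$, so $|B_j\cap[-L,L]^d|\le C2^{-j}L^d$ with $C$ independent of $j$
and $L$. As each $B_j$ is finite, $|B\cap[-L,L]^d|=o(L^d)$. Thus $F\in\bG_0$ and
$\brF=0$. By Theorem \ref{ThWeak}, $T_N/N\to0$ almost surely along a
subsequence. \qed

\subsection{The range of $\gamma$.}\label{SSRange}
We verify the two claims made in Remark \ref{RmRange}.

By \eqref{Unif}, $\bG_0\subset\bG_\gamma$ for $\gamma\le1$. So for these $\gamma$,
Theorem \ref{ThCounter} shows that the strong law fails in $\bG_\gamma$ for every
centered walk of index $\alpha$.

Next let $d\ge2$, $v=\E(X_1)\ne0$ and $1<\gamma<\alpha$. Choose
$\kappa\in(1/\alpha,1/\gamma)$ and let $F$ be the indicator of
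$\{x:\operatorname{dist}(x,\R v)\le|x|^\kappa\}$. In a cube of side $L$ centered
within distance $L^\gamma$ of the origin, $F$ vanishes outside the
$CL^{\gamma\kappa}$-neighborhood of a line, and $\gamma\kappa<1$. Hence
$F\in\bG_\gamma$ and $\brF=0$. However, $S_n-nv=o(n^\kappa)$ by (B). So almost
surely $F(S_n)=1$ for all large $n$, and $T_N/N\to1$.

\section{Conclusions.}
A Birkhoff sum of length $N$ along a walk of index $\alpha$ does not distinguish,
to leading order, between a bounded function and its translates by vectors of size
$o(N^{1/\alpha})$. The weak and strong laws follow by applying this at one scale,
and the rate of convergence follows by applying it at all dyadic scales. The
mechanism is the exchangeability of the steps. This is why no local estimates on
the distribution of $S_n$ are needed. It is also a limitation: for walks with
dependent steps, the local limit approach of \cite{DLN} may be easier to adapt.

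\end{document}
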